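\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathsf P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title[Balanced special apre-perm bialgebras]{Balanced special apre-perm bialgebras and their realization by averaging infinitesimal bialgebras}
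\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo, Liu and Zhao proved that an averaging commutative and cocommutative infinitesimal bialgebra induces a special apre-perm bialgebra. We strengthen this theorem to a characterization. The induced bialgebras satisfy one more identity, which does not follow from the axioms, and we call a special apre-perm bialgebra balanced if it satisfies this identity. A finite-dimensional special apre-perm bialgebra is balanced if and only if its Manin triple embeds into an induced one, and if and only if it is obtained from an induced bialgebra by repeatedly taking sub-bialgebras and quotients. In particular, no further identity is missing. In dimension $n$, an averaging bialgebra of dimension at most $3n$ and at most $2n$ steps suffice. The constant $3$ is optimal for embeddings, and the number of steps is optimal up to a constant factor. Thus a balanced bialgebra need not be a quotient of a sub-bialgebra of any induced bialgebra.
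\end{abstract}

\keywords{Averaging operator, perm algebra, bialgebra, Manin triple, special identity}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the identities of the bialgebras induced from averaging commutative and cocommutative infinitesimal bialgebras, and the class of bialgebras that they generate.

\subsection{Averaging operators and perm algebras}\

A {\bf perm algebra} is an associative algebra $(A,\circ)$ in which $x\circ y\circ z=y\circ x\circ z$. A linear operator $P$ on a commutative associative algebra is an {\bf averaging operator} if $P(x)P(y)=P(P(x)y)$. Aguiar \cite{Ag1} observed that $x\circ y=P(x)y$ is then a perm multiplication.

This construction has a converse. By the work of Pozhidaev \cite{Po} and of Gubarev and Kolesnikov \cite{GK}, a perm algebra $A$ embeds into the perm algebra induced by an averaging operator on the commutative algebra $(A/[A,A])\ltimes A$. So the perm axioms account for all the identities of the product $P(x)y$.

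\subsection{Induced bialgebras}

\subsubsection{Previous work}
Bai, Guo, Liu and Zhao \cite{BGLZ1} carried Aguiar's construction over to bialgebras. They start from an averaging commutative and cocommutative infinitesimal bialgebra $(A,\cdot,\Delta,P,Q)$, called an {\bf averaging bialgebra} below. They arrive at a new structure, the special apre-perm bialgebra $(A,\triangleright,\triangleleft,\vartheta,\theta)$. We describe the latter by the four operations $\circ=\triangleright+\triangleleft$, $\triangleleft$, $\eta=\vartheta+\theta$ and $\theta$. Their main result reads as follows.

\begin{thm}\label{thm:BGLZ}\cite[Proposition 4.13]{BGLZ1}
For an averaging bialgebra $(A,\cdot,\Delta,P,Q)$, the operations
\begin{equation}\label{eq:ind}
x\circ y=P(x)y,\quad x\triangleleft y=-Q(xy),\quad \eta=(Q\otimes\id)\Delta,\quad \theta=-\Delta P
\end{equation}
make $A$ a special apre-perm bialgebra.
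\end{thm}

We call the bialgebras \eqref{eq:ind} {\bf induced}. Zhao and Liu \cite{ZL} showed that the construction preserves quasi-triangularity. Zhao, Li and Ma \cite{ZLM} applied it to symmetric Rota-Baxter systems, and a Lie analogue was given in \cite{BGLZ2}. Earlier, Hou and Cui \cite{HC} had equipped the antisymmetric infinitesimal bialgebras of \cite{Bai} with averaging operators, and had obtained perm bialgebras from them under additional conditions.

\subsubsection{The converse problem}
These results all go from averaging bialgebras to the induced structures. To our knowledge, the opposite direction has not been studied. Do the axioms of a special apre-perm bialgebra account for all the identities of the operations \eqref{eq:ind}? Which special apre-perm bialgebras can be recovered from induced ones?

Here an {\bf identity} is a linear relation among maps $A^{\otimes i}\to A^{\otimes j}$ built from the four operations, the identity map and the flip by composition and tensor product. Such maps are indexed by graphs of arbitrary genus, rather than by trees as in the case of algebras.

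\subsection{Balanced bialgebras and the main results}\

It turns out that exactly one identity has to be added.

\begin{defi}
A special apre-perm bialgebra $A$ is {\bf balanced} if
\begin{equation}\label{eq:bal}
\big(\id\otimes\cR_\circ(y)\big)(\eta+\theta)(x)=0,\quad\forall x,y\in A,
\end{equation}
where $\cR_\circ(y)z=z\circ y$.
\end{defi}

A {\bf chain of length $k$} from $G$ to $A$ is a sequence $G=A_0,A_1,\dots,A_k=A$ of special apre-perm bialgebras in which each $A_{i+1}$ is isomorphic to a sub-bialgebra or to a quotient bialgebra of $A_i$.

\begin{thm}\label{thm:main}
For a special apre-perm bialgebra $A$ of dimension $n$, the following conditions are equivalent.
\begin{enumerate}
\item\label{m:a} $A$ is balanced.
\item\label{m:b} The Manin triple of $A$ embeds into that of an induced bialgebra $G$.
\item\label{m:c} There is a chain from an induced bialgebra $G$ to $A$.
\item\label{m:d} $A$ satisfies every identity that holds in all induced bialgebras.
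\end{enumerate}
If they hold, then a single $G$ with $\dim G\le 3n$ serves in both \eqref{m:b} and \eqref{m:c}, with a chain of length at most $2n$.
\end{thm}

The case of algebras suggests a stronger statement, namely that every balanced bialgebra is a sub-bialgebra of an induced one, or at least a quotient of such a sub-bialgebra. The last part of the next theorem disproves this.

\begin{thm}\label{thm:sharp}\
\begin{enumerate}
\item\label{s:a} In every dimension $n\ge1$ there is a special apre-perm bialgebra that is not balanced.
\item\label{s:b} For infinitely many $n$ there is a balanced bialgebra of dimension $n$ for which every $G$ in Theorem~\ref{thm:main}\,\eqref{m:b} has $\dim G\ge 3n-15\sqrt n$.
\item\label{s:c} There is a constant $\kappa>0$ with the following property. For every positive multiple $n$ of $18$ there is a balanced bialgebra $A$ of dimension $n$ such that every chain from an induced bialgebra to $A$ has length at least $\kappa n-1$.
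\end{enumerate}
\end{thm}

The averaging bialgebra in Theorem~\ref{thm:main} is built by combining the split extension of \cite{GK,Po} with a commutative version of the double extension of Medina and Revoy \cite{MR}. Condition \eqref{eq:bal} is what makes this construction compatible with the two halves of the Manin triple. An embedding of Manin triples is in general not a homomorphism of bialgebras. To obtain the chain we prove a triangularization theorem for a commutative algebra that is the sum of two subalgebras.

\subsection{Organization of the paper}\

In Section~\ref{sec:2}, we express sub-bialgebras, quotients and condition \eqref{eq:bal} in terms of Manin triples. We show that induced bialgebras are balanced (Proposition~\ref{pro:bal}) and prove Theorem~\ref{thm:sharp}\,\eqref{s:a}.

In Section~\ref{sec:3}, we construct the embedding (Proposition~\ref{pro:embed}), prove the triangularization theorem (Theorem~\ref{thm:tri}) and deduce Theorem~\ref{thm:main}.

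In Section~\ref{sec:4}, we prove the two lower bounds in Theorem~\ref{thm:sharp}.

\smallskip
\noindent{\bf Notations.}
As in \cite{BGLZ1}, the ground field $\K$ is algebraically closed of characteristic zero. All bialgebras are finite-dimensional, and so are all other spaces apart from the polynomials and rational functions in Section~\ref{sec:chain}. Commutative algebras are associative and need not have a unit. We write $\cL_\circ(x)y=x\circ y=\cR_\circ(y)x$, similarly for other multiplications, and $[x,y]=x\circ y-y\circ x$. The annihilator in $V^*$ of a subspace $X\subset V$ is $X^0$, while $X^\perp$ is the orthogonal space for a bilinear form. A subspace $X$ of $V=V_+\oplus V_-$ is {\bf split} if $X=(X\cap V_+)\oplus(X\cap V_-)$. The components of $v\in V$ are denoted by $v_\pm$.

\section{Balanced special apre-perm bialgebras}\label{sec:2}

This section recalls the Manin triple descriptions from \cite{BGLZ1} and uses them to interpret \eqref{eq:bal}.

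\subsection{Bialgebras and Manin triples}

\begin{defi}\cite{BGLZ1}
An {\bf averaging bialgebra} is a commutative algebra $A$ with a cocommutative coassociative comultiplication $\Delta$ and linear maps $P,Q:A\to A$ such that, for all $x,y\in A$,
\begin{gather}
\Delta(xy)=\big(\cL_\cdot(x)\otimes\id\big)\Delta(y)+\big(\id\otimes\cL_\cdot(y)\big)\Delta(x),\notag\\
P(x)P(y)=P\big(P(x)y\big),\qquad P(x)Q(y)=Q\big(P(x)y\big)=Q\big(xQ(y)\big),\notag\\
(Q\otimes Q)\Delta=(Q\otimes\id)\Delta Q,\notag\\
(Q\otimes P)\Delta=(Q\otimes\id)\Delta P=(\id\otimes P)\Delta P.\label{eq:co}
\end{gather}
\end{defi}

\begin{defi}\
\begin{enumerate}
\item A {\bf metric perm algebra} is a perm algebra with a nondegenerate symmetric bilinear form $\B$ for which all left multiplications are self-adjoint. We put $\Phi(u,v,w)=\B(u\circ v,w)$, which is symmetric in $v$ and $w$.
\item A {\bf Manin triple} is a metric perm algebra with a decomposition $D=D_+\oplus D_-$ into isotropic subalgebras. An {\bf embedding} $D\to D'$ is an isometric algebra homomorphism that sends $D_\pm$ into $D'_\pm$.
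\item A {\bf commutative double} is a commutative algebra with a nondegenerate symmetric bilinear form $\B$ that is invariant, $\B(uv,w)=\B(u,vw)$, and a decomposition $F=F_+\oplus F_-$ into isotropic subalgebras. An {\bf averaging double} is a commutative double with an averaging operator $\sP$ that preserves $F_+$ and $F_-$.
\end{enumerate}
\end{defi}

We use special apre-perm bialgebras through the first part of the next result, which may be read as their definition.

\begin{pro}\label{pro:dict}
Equip $A\oplus A^*$ with the form $\B(x+a,y+b)=\langle x,b\rangle+\langle y,a\rangle$.
\begin{enumerate}
\item \cite[Theorem 4.4, Corollary 4.12]{BGLZ1} Special apre-perm bialgebra structures on $A$ correspond bijectively to Manin triples $D(A)=A\oplus A^*$ through
\begin{equation}\label{eq:dict}
\begin{aligned}
\langle x\circ y,a\rangle&=\Phi(x,y,a),&\langle x\triangleleft y,a\rangle&=-\Phi(a,x,y),\\
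\langle\eta(x),a\otimes b\rangle&=\Phi(a,b,x),&\quad\langle\theta(x),a\otimes b\rangle&=-\Phi(x,a,b),
\end{aligned}
\end{equation}
where $x,y\in A$ and $a,b\in A^*$.
\item \cite[Theorems 2.14 and 2.16]{BGLZ1} Averaging bialgebra structures on $A$ correspond bijectively to averaging doubles $A\oplus A^*$. The multiplication of $A^*$ is dual to $\Delta$, and $\sP=P+Q^*$.
\item \cite[Propositions 4.3 and 4.13]{BGLZ1} The Manin triple of the induced bialgebra is the averaging double with the multiplication $u\circ v=\sP(u)v$.
\end{enumerate}
\end{pro}

In an arbitrary Manin triple or averaging double, we identify the minus part with the dual of the plus part by means of $\B$.

A homomorphism of special apre-perm bialgebras is a linear map that commutes with the four operations. Sub-bialgebras and quotients are given by injective and surjective homomorphisms respectively.

Call a split subspace $L$ of a Manin triple {\bf reducing} if $L^\perp\subset L$, and $\Phi(u,v,w)=0$ whenever $u,v,w\in L$ and one of them lies in $L^\perp$. Then $L$ is a subalgebra, $L^\perp$ is an ideal of $L$, and $L/L^\perp$ is a Manin triple.

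\begin{lem}\label{lem:red}
The Manin triples of the sub-bialgebras (resp.\ quotient bialgebras) of $A$ are exactly the triples $L/L^\perp$, where $L\subset D(A)$ is reducing and contains $A^*$ (resp.\ $A$).
\end{lem}

\begin{proof}
The form $\Phi$ vanishes on $A\times A\times A$ and on $A^*\times A^*\times A^*$. Its other components are given by \eqref{eq:dict}.

If $L=S\oplus A^*$, then $L^\perp=S^0$. So $L$ is reducing if and only if $S$ is closed under $\circ$ and $\triangleleft$, and $\eta(S)$ and $\theta(S)$ lie in $S\otimes S$.

If $L=A\oplus T^0$, then $L^\perp=T$. So $L$ is reducing if and only if $T$ is an ideal for $\circ$ and $\triangleleft$, and $\eta(T)$ and $\theta(T)$ lie in $T\otimes A+A\otimes T$.

In both cases \eqref{eq:dict} identifies $L/L^\perp$ with the Manin triple of the new bialgebra, $S$ or $A/T$.
\end{proof}

Our examples come from the following observation.

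\begin{lem}\label{lem:mod}
Let a commutative algebra $C$ act by self-adjoint operators on a space $M$ with a nondegenerate symmetric bilinear form, and let $\pi:M\to C$ be $C$-linear. Then $u\circ v=\pi(u)v$ makes $M$ a metric perm algebra.
\end{lem}

\begin{proof}
Both $(u\circ v)\circ w$ and $u\circ(v\circ w)$ equal $\pi(u)\pi(v)w$, which is symmetric in $u$ and $v$.
\end{proof}

\subsection{The additional identity}

\begin{pro}\label{pro:bal}
Every induced bialgebra is balanced.
\end{pro}

\begin{proof}
By \eqref{eq:ind} and \eqref{eq:co},
\[
(\id\otimes P)(\eta+\theta)=(Q\otimes P)\Delta-(\id\otimes P)\Delta P=0.
\]
Since $\cR_\circ(y)=\cL_\cdot(y)P$, we obtain \eqref{eq:bal}.
\end{proof}

\begin{ex}\label{ex:frob}
Let $A\ne0$ be a unital commutative algebra with a nondegenerate symmetric invariant form $(\,,)$, for instance $\K^n$. Apply Lemma~\ref{lem:mod} to $C=A$ and $M=A\oplus A$, with
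\[
\B\big((x,x'),(y,y')\big)=(x,y')+(x',y),\qquad \pi(x,x')=x+x'.
\]
Both summands are isotropic subalgebras, so we get a Manin triple. In the corresponding bialgebra, $\circ$ is the multiplication of $A$, the map $\eta$ is its adjoint, and $\triangleleft$ and $\theta$ vanish. For $y=1$, equation \eqref{eq:bal} would give $\eta=0$. Hence this bialgebra is not balanced, which proves Theorem~\ref{thm:sharp}\,\eqref{s:a}. The smallest case is $A=\K x$ with $x\circ x=x$ and $\eta(x)=x\otimes x$.
\end{ex}

Commutators in a perm algebra act as zero from the left. Condition \eqref{eq:bal} says that each of their two components does so.

\begin{lem}\label{lem:bal}
Let $D=D(A)$. Then $A$ is balanced if and only if
\begin{equation}\label{eq:balD}
[u,v]_+\circ D=[u,v]_-\circ D=0,\quad\forall u,v\in D.
\end{equation}
\end{lem}

\begin{proof}
Since $[D,D]\circ D=0$, condition \eqref{eq:balD} is automatic when $u$ and $v$ both lie in $A$ or both lie in $A^*$. For $x\in A$ and $a\in A^*$, equation \eqref{eq:dict} gives
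\[
[a,x]_+=(a\otimes\id)(\eta+\theta)(x).
\]
So \eqref{eq:bal} means that every operator $\ell=\cL_\circ([a,x]_+)$ vanishes on $A$. Now $\ell=-\cL_\circ([a,x]_-)$, so $\ell$ preserves both $A$ and $A^*$. As $\ell$ is self-adjoint, its restriction to $A^*$ is the transpose of its restriction to $A$. Thus $\ell$ vanishes on $A$ if and only if it vanishes on $D$.
\end{proof}

\section{Realization of balanced bialgebras}\label{sec:3}

We first embed the Manin triple of a balanced bialgebra into an averaging double. Then we remove the added part, one dimension at a time.

\subsection{Embeddings into averaging doubles}\

Let $A$ be balanced and let $D=D(A)$. Denote by $I$ the span of all the elements $[u,v]_\pm$. It is split and contains $[D,D]$. Lemma~\ref{lem:bal} gives $I\circ D=0$, and hence $D\circ I=[D,I]\subset I$. So $C=D/I$ is a commutative algebra. If $\pi:D\to C$ is the projection, then
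\[
C=C_+\oplus C_-,\qquad C_\pm=\pi(D_\pm),
\]
is a decomposition into subalgebras. The rule $\pi(u)v=u\circ v$ defines an action of $C$ on $D$ by self-adjoint operators, and $\pi$ is $C$-linear.

Let $C^*$ be the dual of the regular $C$-module, and define $\mu:D\times D\to C^*$ by $\langle\mu(u,u'),c\rangle=\B(cu,u')$. This map is symmetric and $C$-bilinear. On $F=C\oplus D\oplus C^*$ put
\begin{align*}
(c,u,\xi)(c',u',\xi')&=\big(cc',\ cu'+c'u,\ c\xi'+c'\xi+\mu(u,u')\big),\\
\B\big((c,u,\xi),(c',u',\xi')\big)&=\B(u,u')+\langle\xi,c'\rangle+\langle\xi',c\rangle,\\
\sP(c,u,\xi)&=\big(\pi(u),0,0\big),\\
F_\pm&=C_\pm\oplus D_\pm\oplus C_\pm^0 .
\end{align*}

\begin{pro}\label{pro:embed}
The space $F$ is an averaging double with $\dim F_+=\dim A+\dim C$. The inclusion $D\subset F$ is an embedding into the induced Manin triple.
\end{pro}

\begin{proof}
Give $C$, $D$ and $C^*$ the degrees $0$, $1$ and $2$. The multiplication is commutative and graded, so associativity needs checking only in total degree at most $2$. If at least two factors lie in $C$, it is the module axiom. If one factor lies in $C$ and two lie in $D$, it is the $C$-bilinearity of $\mu$.

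The form on $F$ is symmetric and nondegenerate. For $f=(c,u,\xi)$, and $f',f''$ written similarly, we have
\begin{align*}
\B(ff',f'')={}&\langle\xi,c'c''\rangle+\langle\xi',cc''\rangle+\langle\xi'',cc'\rangle\\
&+\B(cu',u'')+\B(c'u,u'')+\B(c''u,u').
\end{align*}
This is symmetric in $f,f',f''$, so $\B$ is invariant. The operator $\sP$ is averaging, since
\[
\sP\big(\sP(f)f'\big)=\pi\big(\pi(u)u'\big)=\pi(u)\pi(u')=\sP(f)\sP(f').
\]

The subspaces $F_\pm$ are complementary, isotropic and stable under $\sP$. We have $C_\pm D_\pm\subset D_\pm$ and $C_\pm C_\pm^0\subset C_\pm^0$. We also have $\mu(D_\pm,D_\pm)\subset C_\pm^0$, because $D_\pm$ is an isotropic subalgebra. Hence $F_\pm$ are subalgebras. The dimension formula follows from $\dim C_++\dim C_+^0=\dim C$.

Finally, the induced multiplication is
\begin{equation}\label{eq:Fcirc}
(c,u,\xi)\circ(c',u',\xi')=\big(\pi(u)c',\ u\circ u',\ \pi(u)\xi'\big),
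\end{equation}
and it restricts to the given one on $D$.
\end{proof}

The multiplication $\triangleleft$ of a metric perm algebra is defined by $\B(u\triangleleft v,w)=-\Phi(w,u,v)$. Our embedding preserves it as well, since $D^\perp\circ F=0$. So it is also an embedding of Manin triples of special apre-perm algebras in the sense of \cite{BGLZ1}.

\begin{cor}
Every special apre-perm algebra $(A,\triangleright,\triangleleft)$ is a subalgebra of an induced bialgebra.
\end{cor}

\begin{proof}
With zero comultiplications, $A$ is a balanced special apre-perm bialgebra. The inclusion $A\subset F_+$ preserves $\circ$ and $\triangleleft$.
\end{proof}

Thus no additional identity is visible on the level of algebras.

\subsection{A triangularization theorem}\

The next proof borrows the calculus of Toeplitz operators \cite{BH}. The algebra generated by the operators $T_z$ has the same shape as Aguiar's Drinfeld double of an infinitesimal bialgebra \cite{Ag2}.

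\begin{thm}\label{thm:tri}
Let a commutative algebra $C$ be the sum of subalgebras $C_+$ and $C_-$. Let $W=W_+\oplus W_-$ be a finite-dimensional $C$-module with $C_+W_+\subset W_+$ and $C_-W_-\subset W_-$. Then $W$ has a complete flag of split submodules.
\end{thm}

\begin{proof}
Adjoin a unit to $C$, acting as the identity on $W$, and add it to both $C_+$ and $C_-$. Let $p$ be the projection onto $W_+$ along $W_-$, and let $q=\id-p$. The split submodules are the subspaces stable under $C$ and $p$. The hypotheses pass to these submodules and to the quotients by them. So it suffices to show that $\dim W=1$ when $W$ is irreducible under $C$ and $p$.

If $W_+=0$ or $W_-=0$, then $W$ is a simple module over a commutative algebra, and we are done. We assume $W_+\neq0$ and prove that $W_-=0$.

For $z\in C$, let $T_z\in\End(W_+)$ be the restriction of $pz$. In what follows, $c,c'\in C_+$ and $a,a'\in C_-$. Since $qcp=0$ and $paq=0$, we have
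\begin{equation}\label{eq:T1}
T_{zc}=T_zT_c,\qquad T_{az}=T_aT_z .
\end{equation}
For $z=c+a$ and $z'=c'+a'$, it follows that
\begin{equation}\label{eq:T2}
T_{zz'}-T_zT_{z'}=T_{ca'}-T_cT_{a'}=T_{a'}T_c-T_cT_{a'} .
\end{equation}
In particular,
\begin{equation}\label{eq:T3}
\tr(T_zT_{z'})=\tr T_{zz'},\quad\forall z,z'\in C.
\end{equation}

Let $\mathcal T$ be the span of the products $T_cT_a$. It contains every $T_z$. It is also closed under multiplication: if $ac'=c''+a''$ with $c''\in C_+$ and $a''\in C_-$, then \eqref{eq:T1} gives
\[
T_cT_aT_{c'}T_{a'}=T_{cc''}T_{a'}+T_cT_{a''a'} .
\]
By Burnside's theorem, $C$ and $p$ generate $\End(W)$. Hence the $T_z$ generate $p\End(W)p=\End(W_+)$, and so $\mathcal T=\End(W_+)$. By \eqref{eq:T1} and \eqref{eq:T3},
\[
\tr\big(T_cT_a(T_{a'}T_{c'}-T_{c'}T_{a'})\big)=\tr T_{aa'c'c}-\tr(T_{ac'}T_{a'c})=0 .
\]
The trace form of $\End(W_+)$ is nondegenerate, so $T_{a'}T_{c'}=T_{c'}T_{a'}$ for all $a'$ and $c'$. Now \eqref{eq:T2} gives
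\begin{equation}\label{eq:T4}
pzqz'p=0,\quad\forall z,z'\in C.
\end{equation}

The submodule $CW_+$ contains $W_+$, so it is split and equals $W$. Therefore $W_-=qCW_+$, and \eqref{eq:T4} shows that $pCW_-=0$. Thus $W_-$ is a proper split submodule, which means that $W_-=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\

\eqref{m:a}$\Longleftrightarrow$\eqref{m:b}. If $A$ is balanced, take $G=F_+$ in Proposition~\ref{pro:embed}. Since $d=\dim C\le2n$, we have $\dim G\le3n$. Conversely, an induced Manin triple satisfies \eqref{eq:balD} by Proposition~\ref{pro:bal} and Lemma~\ref{lem:bal}. Hence so does every Manin triple embedded in it.

\eqref{m:a}$\Longrightarrow$\eqref{m:c}. Keep the same $F$ and $G$. Theorem~\ref{thm:tri}, applied to $W=C$, gives split ideals
\[
0=J_0\subset J_1\subset\dots\subset J_d=C,\qquad \dim J_i=i .
\]
Regard them as subspaces of $F$. They are split and isotropic, and \eqref{eq:Fcirc} shows that $J_i\circ F=0$ and $F\circ J_i\subset J_i$. Hence $J_i^\perp$ is reducing. Let $A_i$ be the bialgebra with Manin triple $J_i^\perp/J_i$.

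The subspace $J_{i+1}^\perp/J_i$ is reducing in $J_i^\perp/J_i$, and its orthogonal space is the split line $J_{i+1}/J_i$. This line lies in one of the two halves of $J_i^\perp/J_i$. That half is isotropic, so it is contained in $J_{i+1}^\perp/J_i$. By Lemma~\ref{lem:red}, $A_{i+1}$ is a sub-bialgebra or a quotient of $A_i$. We have $A_0=G$. Since $J_d^\perp/J_d=(C\oplus D)/C\cong D$, we also have $A_d\cong A$.

\eqref{m:c}$\Longrightarrow$\eqref{m:d}. A homomorphism intertwines all the maps built from the four operations. So identities pass to sub-bialgebras and to quotients.

\eqref{m:d}$\Longrightarrow$\eqref{m:a}. By Proposition~\ref{pro:bal}, equation \eqref{eq:bal} is an identity of all induced bialgebras. \qed

\section{Sharpness of the bounds}\label{sec:4}

We now prove the lower bounds in Theorem~\ref{thm:sharp}. Both families of examples are tensor products of the following kind. Throughout this section, $\epsilon^2=0$.

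\begin{lem}\label{lem:tensor}
Let $E=E_+\oplus E_-$ be a commutative double and let $M$ be a metric perm algebra. Give $D=E\otimes M$ the tensor product multiplication and form, and put $D_\pm=E_\pm\otimes M$. Then $D$ is the Manin triple of a balanced bialgebra.
\end{lem}

\begin{proof}
The axioms of a Manin triple are checked factor by factor. The split subspace $E\otimes[M,M]$ contains $[D,D]$ and acts as zero from the left. So Lemma~\ref{lem:bal} applies.
\end{proof}

\subsection{The dimension of an embedding}

\begin{lem}\label{lem:dim}
Let $D$ be a Manin triple with $D\circ D\circ D\subset[D,D]$. If $D$ embeds into the Manin triple induced from an averaging double $F$, then
\[
\dim F\ge\rank\big(\B|_{D\circ D}\big)+2\dim\cL_\circ(D\circ D),
\]
where $\cL_\circ(D\circ D)$ is taken in $\End(D)$.
\end{lem}

\begin{proof}
For $u,v\in F$ we have $\sP(u\circ v)=\sP(u)\sP(v)=u\circ\sP(v)$. In particular, $\sP$ vanishes on commutators. Put $X=\sP(D\circ D)$. Then $D\circ X=\sP(D\circ D\circ D)=0$, so $X$ is orthogonal to $D\circ F$. The latter space contains both $D\circ D$ and $X=D\circ\sP(D)$.

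Choose a nondegenerate subspace $Y\subset D\circ D$ of maximal dimension. Then $X$ is an isotropic subspace of the nondegenerate space $Y^\perp\subset F$, so $\dim F\ge\dim Y+2\dim X$. Since $\sP(u)$ determines $\cL_\circ(u)$, we have $\dim X\ge\dim\cL_\circ(D\circ D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\eqref{s:b}]
Let $r\ge3$ and $m=r(r+1)/2$. Let $V=\K^r$ have the standard form $(\,,)$ and the standard basis $e_i$, $i\in\mathbb Z/r$. Let $C=V\oplus S^2V$ be the positive degree part of the symmetric algebra of $V$, modulo the terms of degree at least $3$. Let $Z$ be a space with an orthonormal basis $z_i$, $i\in\mathbb Z/r$. Put
\[
M=V\oplus S^2V\oplus Z\oplus V^* .
\]
Let $\B$ be the orthogonal sum of the hyperbolic form on $V\oplus V^*$, the form on $Z$, and the form
\[
\B(xy,x'y')=(x,y)(x',y')+(x,x')(y,y')+(x,y')(y,x')
\]
on $S^2V$. The last form is nondegenerate. Indeed, the monomials $e_ie_j$ with $i\ne j$ are orthonormal and orthogonal to the squares $e_i^2$, and the Gram matrix of the squares has eigenvalues $2$ and $r+2$.

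For $x\in V$, let $\ell_x$ be the unique self-adjoint operator on $M$ with
\[
\ell_x(y)=xy+\sum_i x_{i+1}y_iz_i\quad(y\in V),\qquad \ell_x(S^2V\oplus Z)\subset V^*,\qquad \ell_x(V^*)=0 .
\]
The operator $\ell_x\ell_{x'}$ maps $V$ to $V^*$ and vanishes on the other summands. For $y,y'\in V$,
\begin{equation}\label{eq:ll}
\B(\ell_x\ell_{x'}y,y')=\B(xx',yy')+\sum_i x_{i+1}x'_{i+1}y_iy'_i .
\end{equation}
So the $\ell_x$ commute, and any product of three of them is zero. They therefore define an action of $C$ on $M$. The projection $\pi:M\to C$ along $Z\oplus V^*$ is $C$-linear, and Lemma~\ref{lem:mod} makes $M$ a metric perm algebra.

In $M$ we have $[e_{i+1},e_i]=z_i$ and $[e_{i+1},z_i]=e_i^*$. It follows that
\[
M\circ M=S^2V\oplus Z\oplus V^*,\qquad M\circ M\circ M=V^*\subset[M,M].
\]
Thus $\B$ has rank $m+r$ on $M\circ M$. By \eqref{eq:ll}, the map $xx'\mapsto\ell_x\ell_{x'}$ on $S^2V$ is the sum of an injective map and a map of rank at most $r$. Hence $\dim\cL_\circ(M\circ M)\ge m-r$.

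Apply Lemma~\ref{lem:tensor} to $M$ and $E=\K1\oplus\K\epsilon$, where $\B(1,\epsilon)=1$. We obtain a balanced bialgebra of dimension $n=m+3r$. Its Manin triple $D=E\otimes M$ satisfies $D\circ D\circ D\subset[D,D]$, and the two quantities in Lemma~\ref{lem:dim} are twice those for $M$. Since $\dim F=2\dim G$, we get
\[
\dim G\ge(m+r)+2(m-r)=3n-10r\ge3n-15\sqrt n ,
\]
where the last step uses $r^2\le2n$.
\end{proof}

\subsection{The length of a chain}\label{sec:chain}\

We show that a short chain leaves a commutative multiplication on a large part of the Manin triple. Then we construct Manin triples on which no such multiplication exists.

For a Manin triple $D$ and signs $s_0,\dots,s_{k-1}\in\{+,-\}$, define
\begin{equation}\label{eq:Di}
D^{(0)}=D,\qquad D^{(i+1)}=(D^{(i)}\cap D_{s_i})+D\circ(D^{(i)}\cap D_{s_i}).
\end{equation}

\begin{pro}\label{pro:core}
Suppose that there is a chain of length $k$ from an induced bialgebra to $A$, and let $D=D(A)$. Then, for suitable signs, there are a left ideal $U\supset D^{(k)}$ of $D$ and a commutative algebra structure on $R=U/(U\cap U^\perp)$ with the following properties.
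\begin{enumerate}
\item\label{c:a} The form $\B$ is invariant on $R$.
\item\label{c:b} $(v\circ y)z=v\circ(yz)$ for all $v\in D$ and $y,z\in R$.
\item\label{c:c} For each $u\in U$ there is $\hat u\in R$ such that $\hat uy=u\circ y$ for all $y\in R$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $F$ be the averaging double at the start of the chain. Applying Lemma~\ref{lem:red} and taking preimages, we obtain reducing subspaces
\[
F=L_0\supset L_1\supset\dots\supset L_k=L,\qquad L/L^\perp\cong D,
\]
and signs $s_i$ such that $L_{i+1}\supset L_i\cap F_{s_i}$.

Put $\Lambda=\sP(L)$. Since $L\circ L\subset L$, this is a subalgebra of the commutative algebra $F$. The operator $\sP$ is $\Lambda$-linear, and $\Lambda L_i=L\circ L_i\subset L_i$ for all $i$. Define
\[
X_0=F,\qquad X_i'=X_i\cap F_{s_i},\qquad X_{i+1}=X_i'+\Lambda X_i' .
\]
We claim that
\begin{itemize}
\item $X_i$ is a split subalgebra of the commutative algebra $F$, stable under $\Lambda$ and $\sP$;
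\item $X_i\subset L_i$;
\item the image of $X_i\cap L$ in $D$ contains $D^{(i)}$.
\end{itemize}
These statements hold for $i=0$. Assume them for $i$. Then $X_i'$ is a $\sP$-stable subalgebra, so $X_{i+1}$ is a subalgebra stable under $\Lambda$ and $\sP$. It is split because $X_i'\subset X_{i+1}\subset X_i$. Next, $X_i'\subset L_i\cap F_{s_i}\subset L_{i+1}$, and hence $X_{i+1}\subset L_{i+1}$. Finally, $X_i\cap L$ is split, so the image of $X_i'\cap L$ contains $D^{(i)}\cap D_{s_i}$. Since $X_{i+1}\cap L$ contains both $X_i'\cap L$ and $L\circ(X_i'\cap L)$, its image contains $D^{(i+1)}$. This proves the claim.

Let $U$ be the image in $D$ of $X=X_k\subset L$. It is a left ideal containing $D^{(k)}$. The form on $X$ is pulled back from $U$, so $R\cong X/(X\cap X^\perp)$. By invariance, $X\cap X^\perp$ is an ideal of $X$. This gives the multiplication on $R$ and proves \eqref{c:a}. An element $v\in D$ acts on $R$ as multiplication by $\sP(\tilde v)$, where $\tilde v\in L$ is a lift of $v$. This proves \eqref{c:b}. For $u\in U$ we may take $\tilde u\in X$. Then $\sP(\tilde u)\in X$, and its class is the element $\hat u$ in \eqref{c:c}.
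\end{proof}

The obstruction comes from a metric perm algebra of dimension $9$. Let $W$ have a basis $w_1,w_2$, and let $V$ be the space of symmetric bilinear forms on $W$. It has a basis $v_{11},v_{12},v_{22}$, where $v_{ij}(w_k,w_l)$ is $1$ if $\{k,l\}=\{i,j\}$ and is $0$ otherwise. Let $(\,,)$ be the form on $V$ for which this basis is orthonormal. Define a unital commutative algebra by
\[
C=\K1\oplus V\oplus\K\omega,\qquad vv'=(v,v')\omega,\qquad \omega V=0,\qquad\omega^2=0 .
\]
Let $Ce$ be a free $C$-module of rank one, and define the $C$-module
\[
M=Ce\oplus W\oplus W^*,\qquad vw=v(w,-)\in W^*,\qquad VW^*=\omega(W\oplus W^*)=0 .
\]
Let $\B(ce,c'e)$ be the coefficient of $\omega$ in $cc'$, and take the orthogonal sum with the hyperbolic form on $W\oplus W^*$. Then $C$ acts by self-adjoint operators. Put $\pi(ce)=c$ and $\pi(W\oplus W^*)=0$. By Lemma~\ref{lem:mod}, $M$ is a metric perm algebra, and $\cL_\circ(e)=\id$.

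\begin{lem}\label{lem:nine}
There is no unital, commutative, associative and $C$-bilinear multiplication on $M$ for which $\B$ is invariant.
\end{lem}

\begin{proof}
Suppose that $\star$ is such a multiplication, with unit $\one$. Put $\mathfrak m=V\oplus\K\omega$. By $C$-bilinearity, the following subspaces are ideals:
\begin{align*}
M_1&=\ker\omega=\mathfrak me\oplus W\oplus W^*,& M_2&=\mathfrak mM=\mathfrak me\oplus W^*,\\
M_3&=\mathfrak mM_1=\K\omega e\oplus W^*,& M_4&=\omega M=\K\omega e .
\end{align*}
Write $\one\in\lambda e+M_1$. Then $\omega\one=\lambda\omega e$. Since $(\omega\one)\star e=\omega e\ne0$, we have $\lambda\ne0$. It follows that $M_2=V\one\oplus M_3$ and $\B(\omega\one,\one)=\lambda^2$.

Multiplication by $w\in W$ induces operators $\phi$ on $M_1/M_2=W$ and $\phi'$ on $M_3/M_4=W^*$. They satisfy $\phi'v=v\phi$ for every $v\in V$, viewed as a map $W\to W^*$. Taking $v$ of rank one, we see that $\phi$ preserves every line of $W$. So $\phi$ is a scalar $\nu(w)$, and then $\phi'=\nu(w)$ as well. Commutativity gives $\nu(w_1)w_2=\nu(w_2)w_1$, so $\nu=0$. Therefore
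\[
W\star W\subset M_2,\qquad W\star M_3\subset M_4 .
\]

For $i\le j$, write $w_i\star w_j\in u_{ij}\one+M_3$ with $u_{ij}\in V$. Pair this with $v\one$, where $v\in V$. Since $VM_3=0$, we get
\[
v(w_i,w_j)=\B(w_i\star w_j,v\one)=\lambda^2(u_{ij},v).
\]
Hence $u_{ij}=\lambda^{-2}v_{ij}$. Modulo $M_4$ we now have
\[
(w_1\star w_1)\star w_2\equiv\lambda^{-2}v_{11}w_2=0,\qquad (w_1\star w_2)\star w_1\equiv\lambda^{-2}v_{12}w_1=\lambda^{-2}w_2^* .
\]
The two left-hand sides are equal, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\eqref{s:c}]
We proceed in four steps.

\smallskip
\noindent{\it Step 1. The constant.}
Take as indeterminates the structure constants of a commutative multiplication $\star$ on $M$ and the coordinates of an element $\one$. Let $m,m',m''$ run through a basis of $M$, and let $c$ run through a basis of $C$. Let $g_j$ be the finitely many polynomials that occur as coordinates of
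\begin{gather*}
(m\star m')\star m''-m\star(m'\star m''),\qquad (cm)\star m'-c(m\star m'),\\
\one\star m-m,\qquad \B(m\star m',m'')-\B(m,m'\star m'').
\end{gather*}
By Lemma~\ref{lem:nine} they have no common zero. By the Nullstellensatz, there are polynomials $h_j$ over $\K$ such that
\begin{equation}\label{eq:null}
\sum_j h_jg_j=1 .
\end{equation}
Let $\delta$ be the largest degree of the $h_j$. We show that $\kappa=1/(36\delta+72)$ has the required property.

\smallskip
\noindent{\it Step 2. The bialgebra.}
Let $n=18N$. Let $H$ be the semidirect product of $t\K[t]/(t^{N+1})$ with its dual module. It has a basis $t,\dots,t^N,f_1,\dots,f_N$ with
\[
t^if_j=f_{j-i},\qquad f_if_j=0,
\]
where $f_l=0$ for $l\le0$. The hyperbolic form with $\langle t^i,f_j\rangle=\delta_{ij}$ is invariant. The map $\partial$ given by $\partial t^i=it^i$ and $\partial f_j=-jf_j$ is an invertible skew-adjoint derivation. Hence $E=H\oplus\epsilon H$ is a commutative double with
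\begin{gather*}
\B(h+\epsilon h',l+\epsilon l')=\langle h,l'\rangle+\langle h',l\rangle,\\
E_+=H,\qquad E_-=\{h+\epsilon\partial h\mid h\in H\}.
\end{gather*}
By Lemma~\ref{lem:tensor}, $D=E\otimes M$ is the Manin triple of a balanced bialgebra $A$ of dimension $18N$.

For every choice of signs in \eqref{eq:Di}, we have
\begin{equation}\label{eq:big}
D^{(i)}\supset(H^{i+1}\oplus\epsilon H^{i+1})\otimes M .
\end{equation}
This is clear for $i=0$. Assume it for $i$, and let $h\in H^{i+1}$ and $m\in M$. Since $\partial h\in H^{i+1}$, the space $D^{(i)}\cap D_{s_i}$ contains $h\otimes m$ or $(h+\epsilon\partial h)\otimes m$, according to the sign. Multiplying from the left, first by $\epsilon H\otimes e$ and then by $H\otimes e$, we obtain \eqref{eq:big} for $i+1$.

\smallskip
\noindent{\it Step 3. A multiplication on a lattice.}
Suppose that there is a chain of length $k$ from an induced bialgebra to $A$, and put $a=k+1$. We must show that $N\le(2\delta+4)a$, so we may assume $N>4a$. Let $U$ and $R$ be given by Proposition~\ref{pro:core}.

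Let $\psi:D\to tM[t]/t^{N+1}M[t]$ be the homomorphism of perm algebras that sends $t^i\otimes m$ to $t^im$ and vanishes on $\epsilon H\otimes M$ and on every $f_j\otimes M$. Let $Y\subset tM[t]$ be the preimage of $\psi(U)$. Since $U$ is a left ideal, $Y$ is stable under $tc$ for all $c\in C$. In particular it is a $\K[t]$-module. By \eqref{eq:big}, it contains $t^aM[t]$.

Put $\rho=\epsilon f_N\otimes e$ and $\B_\rho(u,v)=\B(\rho\circ u,v)$. Extend the form of $M$ to $M[t]$ by $\K[t]$-bilinearity. Then $\B_\rho(u,v)$ is the coefficient of $t^N$ in $\B(\psi u,\psi v)$. By Proposition~\ref{pro:core}\,\eqref{c:a} and \eqref{c:b}, $\B_\rho$ is an invariant symmetric form on $R$. So its radical is an ideal, and this ideal is stable under the left action of $D$. The quotient of $R$ by this radical is $Y/J$, where
\[
J=\{y\in Y\mid \B(y,y')\text{ has no term in $t^N$ for any }y'\in Y\}.
\]
Taking $y'=t^jm$ with $a\le j\le N$ shows that
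\begin{equation}\label{eq:J}
J\subset t^{N-a+1}M[t].
\end{equation}

By Proposition~\ref{pro:core}\,\eqref{c:b}, the multiplication of $Y/J$ is $\K[t]$-bilinear. Since $Y$ is a free $\K[t]$-module, it lifts to a commutative $\K[t]$-bilinear multiplication $\star$ on $Y$. Let $y_0\in Y$ represent the class of $\hat u$ for $u=t^a\otimes e$. For $y,y',y''\in Y$ and $c\in C$, the elements
\begin{equation}\label{eq:err1}
(y\star y')\star y''-y\star(y'\star y''),\quad (tcy)\star y'-tc(y\star y'),\quad y_0\star y-t^ay
\end{equation}
lie in $J$. Moreover,
\begin{equation}\label{eq:err2}
\B(y\star y',y'')-\B(y,y'\star y'')\in t^{N+1}\K[t].
\end{equation}
Indeed, the coefficient of $t^N$ in this polynomial vanishes by the invariance of $\B_\rho$, and it still vanishes when $y$ is replaced by $t^jy$ for any $j\ge0$.

\smallskip
\noindent{\it Step 4. Comparison of orders.}
Extend $\star$ to $Y\otimes_{\K[t]}\K(t)=M\otimes\K(t)$, and put $\one=t^{-a}y_0$. This assigns values in $\K(t)$ to the indeterminates of Step 1. Since $t^aM[t]\subset Y\subset M[t]$, these values have order at least $-2a$ at $t=0$. So each $h_j$ takes a value of order at least $-2a\delta$.

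Now substitute $y=t^am$, $y'=t^am'$ and $y''=t^am''$ in \eqref{eq:err1} and \eqref{eq:err2}. The resulting expressions are those of Step 1, multiplied by $t^{3a}$, $t^{2a+1}$, $t^{2a}$ and $t^{3a}$ respectively. By \eqref{eq:J}, each $g_j$ takes a value of order at least $N-4a$. Equation \eqref{eq:null} then forces $N-4a-2a\delta\le0$. Thus
\[
k+1=a\ge\frac{N}{2\delta+4}=\kappa n .\qedhere
\]
\end{proof}

\begin{cor}
There are balanced bialgebras that are neither a quotient of a sub-bialgebra, nor a sub-bialgebra of a quotient, of any induced bialgebra.
\end{cor}

\begin{proof}
Take $n>3/\kappa$ in Theorem~\ref{thm:sharp}\,\eqref{s:c}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:sharp} gives the optimal constant for the dimension of an embedding and the optimal order of growth for the length of a chain. We have not determined the best value of $\kappa$, nor whether the constant $3$ can be lowered when only a chain is required.
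\end{rmk}

\end{document}
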